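# Duistermaat's triple index from the two diagonals of a quadrilateral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkolaiko, Cox, Latushkin and Sukhtaiev characterized Duistermaat's triple index by three axioms. We give a self-contained proof of their theorem in about a page. The index is the drop in the Morse index of a Hermitian form when one of four vector variables is set to zero. The axioms follow from two orthogonal splittings of this form, both visible in its formula.

## 1. The theorem and its earlier proofs

Equip $V=\mathbb C^n\oplus\mathbb C^n$ with the skew-Hermitian form
$$\omega\big((x,y),(x',y')\big)=\langle x,y'\rangle-\langle y,x'\rangle ,$$
where the inner product is linear in its second argument. A linear automorphism of $V$ is *symplectic* if it preserves $\omega$. A *Lagrangian* is a subspace equal to its own $\omega$-orthogonal complement, and so has dimension $n$. Let $\Lambda(n)$ be the set of Lagrangians. Examples are
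$$G_A=\{(x,Ax):x\in\mathbb C^n\}\quad(A=A^*),\qquad G_\infty=0\oplus\mathbb C^n .$$
Two Lagrangians are *transversal*, written $L\pitchfork N$, if $L\cap N=0$, or equivalently $V=L\oplus N$.

The *Morse index* $n_-$ of a Hermitian form or matrix is its number of negative eigenvalues. Equivalently, it is the largest dimension of a subspace on which the form is negative definite.

**Theorem** ([2, Theorem 1.1]). *There is a unique function $\iota:\Lambda(n)^3\to\{0,1,\dots,n\}$ with the following properties.*

1. *Normalization: $\iota(G_0,G_A,G_\infty)=n_-(A)$ for every Hermitian $A$.*
2. *Invariance: $\iota(SL_1,SL_2,SL_3)=\iota(L_1,L_2,L_3)$ for every symplectic $S$.*
3. *Cocycle identity: for all $L_1,L_2,L_3,L_4\in\Lambda(n)$,*
$$\iota(L_1,L_2,L_3)-\iota(L_1,L_2,L_4)+\iota(L_1,L_3,L_4)-\iota(L_2,L_3,L_4)=0 .$$

### Earlier proofs

The substance of the theorem is existence. I know of four routes to it.

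**Paths.** Duistermaat [5] defined $\iota$ using an auxiliary transversal Lagrangian. He used the Maslov index of paths to show that the choice does not matter. The cocycle identity follows from the formula of Zhou, Wu and Zhu for the Hörmander index [12, Theorem 1.1]. See [3, §3.1].

**Kashiwara's form.** The proof in [2] is the simplest complete one that I know. It sets $\iota=n_-(\Omega)-n+\dim(L_1\cap L_3)$, where $\Omega$ is Kashiwara's form on $L_1\oplus L_2\oplus L_3$. It then has five steps:

- introduce frames $(X,Y)$ and the Robin maps $Y(X+\epsilon Y)^{-1}$;
- block-diagonalize $\Omega$ by a $3n\times3n$ congruence, following [8];
- identify the kernels of the blocks with the intersections $L_i\cap L_j$;
- obtain normalization from asymptotics as $\epsilon\to0^+$;
- obtain $0\le\iota\le n$ from a perturbation argument for $X^*X+\epsilon Y^*X$.

**Signatures.** One can start from the cocycle identity for the Wall–Kashiwara signature of arbitrary triples ([11], [7, Proposition 1.5.8], [10, §5]). One then converts signatures to Morse indices by computing the dimensions and kernels of the forms. For such conversions see [1, §2.2] and [2, §4.1].

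**The comparative index.** In the real case, Elyseeva [6, §2] derives the corresponding invariance and cocycle identities from the main theorem on the comparative index, which is defined through Moore–Penrose inverses.

### What is new

The contribution is a shorter proof of existence. It uses the form $Q$ in (1) below, which is due, up to sign, to Wall [11] for three Lagrangians and to Thomas [10] in general. Writing $m$ for its Morse index, we define
$$\iota(L_1,L_2,L_3)=m(L_1,L_2,L_3,N)-m(L_1,L_3,N),$$
where $N$ is any common transversal. This makes the bounds $0\le\iota\le n$ immediate. The other properties follow from Lemma 2, which is the easy, transversal case of Thomas's chain relation [10, §5] and is proved in full below.

The new points are this description of $\iota$ and the observation that the transversal case alone gives the whole theorem, however the $L_i$ intersect. None of the five steps of [2] is needed. Nor are the harder parts of [10], namely the kernel of $Q$ and the non-transversal chain relation. The proof takes no limits and never computes the dimension of a kernel or an intersection.

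Lemma 1 is standard, and the uniqueness argument is that of [2]. Both are included to make the proof complete.

## 2. Proof of the theorem

We use two elementary properties of $n_-$, valid also for degenerate forms. First, it is additive over orthogonal direct sums. Second, restriction to a subspace of codimension $k$ lowers it by an amount between $0$ and $k$, as one sees by intersecting that subspace with a negative definite one.

### Transversals

**Lemma 1.**

*(a) Finitely many Lagrangians always have a common transversal Lagrangian.*

*(b) If $L\pitchfork N$, some symplectic map sends $L$ to $G_0$ and $N$ to $G_\infty$. It sends every Lagrangian transversal to $N$ to some $G_A$.*

*Proof.* (a) If a Lagrangian contains $(x,sx)$ and $(y,ty)$ with $s\ne t$ real, then $(t-s)\langle x,y\rangle=0$, so $x\perp y$. It is therefore transversal to $G_{tI}$ for all but at most $n$ real values of $t$.

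(b) A vector of $N$ that is $\omega$-orthogonal to $L$ lies in $L\cap N=0$. So there are bases $(e_i)$ of $L$ and $(f_j)$ of $N$ with $\omega(e_i,f_j)=\delta_{ij}$. The map sending them to the standard bases of $G_0$ and $G_\infty$ is symplectic. A Lagrangian transversal to $G_\infty$ is the graph of a matrix, which is Hermitian because $\omega$ vanishes on the graph. ∎

### The quadrilateral

For Lagrangians $L_1,\dots,L_r$, with $r=3$ or $4$, put
$$K=\Big\{u\in L_1\times\dots\times L_r:\ \sum_i u_i=0\Big\},\qquad Q(u,v)=\sum_{i>j}\omega(u_i,v_j).\tag{1}$$
Since $\omega(u_i,v_i)=0$, for $u,v\in K$ we have
$$Q(u,v)-\overline{Q(v,u)}=\omega\Big(\sum_i u_i,\sum_j v_j\Big)=0 .$$
Thus $Q$ is a Hermitian form on $K$. Let $m(L_1,\dots,L_r)$ be its Morse index. It is a symplectic invariant by construction.

For $r=3$, the relation $v_1+v_2=-v_3$ gives $Q(u,v)=\omega(u_2,v_1)$. For the triple $(G_A,G_B,G_\infty)$, the space $K$ is parametrized by $u_1=-(x,Ax)$ and $u_2=(x,Bx)$ with $x\in\mathbb C^n$. Then $Q(u,u)=\langle x,(B-A)x\rangle$, so
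$$m(G_A,G_B,G_\infty)=n_-(B-A).\tag{2}$$

**Lemma 2** (cutting along a diagonal).

*(a) If $L_1\pitchfork L_3$, then $m(L_1,L_2,L_3,L_4)=m(L_1,L_2,L_3)+m(L_1,L_3,L_4)$.*

*(b) If $L_2\pitchfork L_4$, then $m(L_1,L_2,L_3,L_4)=m(L_1,L_2,L_4)+m(L_2,L_3,L_4)$.*

*Proof.* Let $K_i=\{u\in K:u_i=0\}$. By (1), the restriction of $Q$ to $K_i$ is the form of the triple obtained by deleting $L_i$. Substituting $v_1+v_2=-v_3-v_4$ and $v_1+v_2+v_3=-v_4$ in (1) gives
$$Q(u,v)=\omega(u_2,v_1)-\omega(u_3,v_4).$$
Hence $Q(K_2,K_4)=0$ and $Q(K_3,K_1)=0$.

If $V=L_1\oplus L_3$, then $u\mapsto(u_2,u_4)$ is an isomorphism $K\to L_2\times L_4$, so $K=K_4\oplus K_2$. In the same way, $V=L_2\oplus L_4$ gives $K=K_3\oplus K_1$. Both claims follow from additivity of $n_-$. ∎

### Existence

Given any Lagrangians $L_1,L_2,L_3$, choose a Lagrangian $N$ transversal to all three and set
$$\iota(L_1,L_2,L_3):=m(L_1,L_2,L_3,N)-m(L_1,L_3,N).\tag{3}$$
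By Lemma 2(b),
$$\iota(L_1,L_2,L_3)=m(L_1,L_2,N)+m(L_2,L_3,N)-m(L_1,L_3,N).\tag{4}$$

*Independence of $N$.* Let $M$ be another common transversal, and put $c_i=m(L_i,M,N)$. Both parts of Lemma 2 apply to the quadruple $(L_i,L_j,M,N)$. Comparing them gives
$$m(L_i,L_j,M)=m(L_i,L_j,N)+c_j-c_i .$$
So replacing $N$ by $M$ changes (4) by $(c_2-c_1)+(c_3-c_2)-(c_3-c_1)=0$.

*Range.* The right side of (3) is $n_-(Q)-n_-(Q|_{K_2})$ for the quadruple $(L_1,L_2,L_3,N)$. The subspace $K_2=\{u_2=0\}$ has codimension at most $\dim L_2=n$ in $K$. Hence $0\le\iota\le n$.

*Normalization.* If $L_1\pitchfork L_3$, then (3) and Lemma 2(a) give $\iota(L_1,L_2,L_3)=m(L_1,L_2,L_3)$. By (2), $\iota(G_0,G_A,G_\infty)=n_-(A)$.

*Invariance.* Use $SN$ as the transversal for $SL_1,SL_2,SL_3$. Both terms of (3) are unchanged.

*Cocycle identity.* Choose one $N$ transversal to all of $L_1,\dots,L_4$, and put $d_{ij}=m(L_i,L_j,N)$. By (4),
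$$\iota(L_1,L_2,L_3)+\iota(L_1,L_3,L_4)=d_{12}+d_{23}+d_{34}-d_{14}=\iota(L_1,L_2,L_4)+\iota(L_2,L_3,L_4).$$

### Uniqueness

By Lemma 1(b), normalization and invariance determine $\iota(L,L',N)$ whenever $N$ is transversal to both $L$ and $L'$. For an arbitrary triple, take $L_4$ to be a common transversal. The cocycle identity then expresses $\iota(L_1,L_2,L_3)$ through three such values. This completes the proof of the theorem. ∎

## 3. Two consequences

Nothing in this section is used above. We show that the other two theorems stated in the introduction of [2] also follow quickly.

Formula (4) is Duistermaat's original definition (compare [3, §3.1]), so the axioms do characterize his index. Taking $N=G_\infty$ in (4) and using (2) gives the first consequence.

**Corollary 3** ([2, Theorem 1.4]). *For Hermitian $A,B,C$,*
$$\iota(G_A,G_B,G_C)=n_-(B-A)+n_-(C-B)-n_-(C-A).$$

The second concerns the Maslov index $\operatorname{Mas}(\gamma,M)$ of a continuous path $\gamma:[a,b]\to\Lambda(n)$. We take its standard properties as given (see [9], and [4] for the complex setting). It is symplectically invariant and additive under concatenation. With the endpoint convention of [2, §4.2], its localization formula is
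$$\operatorname{Mas}(G_{A(\cdot)},G_C)=n_-\big(C-A(b)\big)-n_-\big(C-A(a)\big).\tag{5}$$
A differentiable path is *non-decreasing* if its crossing form is positive semidefinite. Equivalently, $A'(t)\ge0$ whenever a symplectic map puts a piece of the path in the form $G_{A(t)}$.

**Corollary 4** ([2, Theorem 1.6]). *The minimum of $\operatorname{Mas}(\gamma,M)$ over non-decreasing paths $\gamma$ from $L_0$ to $L_1$ is $\iota(L_0,L_1,M)$. A path that attains it for one $M$ attains it for all $M$.*

*Proof.* Fix Lagrangians $M,M'$. Suppose first that some $N$ is transversal to $M$, $M'$ and every $\gamma(t)$. By Lemma 1(b), (2) and (5),
$$\operatorname{Mas}(\gamma,M)=m(\gamma(b),M,N)-m(\gamma(a),M,N),$$
and likewise for $M'$. With (4), this gives the identity of Zhou, Wu and Zhu [12]:
$$\operatorname{Mas}(\gamma,M)-\operatorname{Mas}(\gamma,M')=\iota(\gamma(b),M,M')-\iota(\gamma(a),M,M').$$
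Transversality is an open condition, so by Lemma 1(a) and compactness every path splits into finitely many such pieces. Adding over the pieces proves the identity for all paths.

For a path from $L_0$ to $L_1$, the cocycle identity turns the right side into $\iota(L_0,L_1,M)-\iota(L_0,L_1,M')$. Hence
$$w(\gamma):=\operatorname{Mas}(\gamma,M)-\iota(L_0,L_1,M)$$
does not depend on $M$. By (4), Lemma 1(b) and (2), $\iota(L_0,L_1,L_1)=m(L_1,L_1,N)=0$. So $w(\gamma)=\operatorname{Mas}(\gamma,L_1)$. For a non-decreasing path this is nonnegative, by (5) applied to each piece.

It remains to find a non-decreasing path with $w=0$. By Lemma 1 we may assume $L_0=G_0$ and $L_1=G_A$. For large $s>0$, the symplectic map $(x,y)\mapsto(x+sy,y)$ fixes $G_0$ and sends $G_A$ to $G_B$, where $B=A(I+sA)^{-1}\ge0$. The path $G_{tB}$, $0\le t\le1$, is non-decreasing, and (5) gives $w=n_-(0)-n_-(B)=0$. The minimizing paths are therefore exactly those with $w=0$, a condition that does not involve $M$. ∎
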